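\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide,graphicx}

\DeclareMathOperator{\lat}{lat}
\newcommand{\FBL}{\mathrm{FBL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\bigfree}{\raisebox{-0.6ex}{\scalebox{2}{$\ast$}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Joins, Homotopy Types and Free Factors of $\FBL[\ell_1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the formula $C(K)\ast C(L)\simeq C(K\ast L)$ of Mart\'inez-Fern\'andez and Tradacete in two directions. First, we represent the free product of an arbitrary family of Banach lattices by bounded continuous functions on countable joins. Second, we prove the formula with coefficients in $\FBL[\ell_1]$: the lattices $\F(K)\simeq C(K)\widehat\otimes_{|\pi|}\FBL[\ell_1]$ satisfy $\F(K)\ast\F(L)\simeq\F(K\ast L)$ for all compact Hausdorff spaces, and for compact ANRs they are classified by homotopy type. It follows that $\FBL[\ell_1]\simeq X\ast X$ for a Banach lattice $X$ that is not lattice isomorphic to any free Banach lattice. This answers a question of the same authors. In contrast, isometric decompositions have only free factors. We also determine the exact finite dimensions in which non-free factors occur.
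\end{abstract}

\subjclass[2020]{46B42, 46M15, 57N20}
\keywords{Banach lattice; Free product; Topological join; Free Banach lattice; Hilbert cube manifold}

\maketitle

\section{Introduction}

This paper concerns the relation between free products of Banach lattices and topological joins, and its consequences for the decompositions of $\FBL[\ell_1]$. The free product $\bigfree_{i\in I}X_i$ is the coproduct with respect to contractive lattice homomorphisms. Its universal property describes the homomorphisms defined on it, but a concrete model is usually needed to recognize its isomorphic type.

Free Banach lattices go back to de Pagter and Wickstead \cite{dPW} and to Avil\'es, Rodr\'iguez and Tradacete \cite{ART}; see also \cite{OTTT}. Free products were studied by Mart\'inez-Fern\'andez and Tradacete in \cite{MT1}. Their main theorem is the lattice isomorphism
\begin{equation}\label{eq:join}
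C(K)\ast C(L)\simeq C(K\ast L),
\end{equation}
with constant $2$ and an explicit norm, where $K\ast L$ is the join of the compact spaces $K$ and $L$. In the sequel \cite{MT2} they show that every element of a free product of two Banach lattices comes from the free product of two principal ideals. They also show that free products preserve injective homomorphisms.

Our first result removes the restriction on the number of factors. Theorem~\ref{thm:general} expresses an arbitrary free product as a union of lattices of bounded continuous functions on countable joins, with no completion required, and gives its norm.

Our main result is that \eqref{eq:join} remains true when the scalars are replaced by $\FBL[\ell_1]$. To each compact Hausdorff space $K$ we associate a Banach lattice $\F(K)$, which is a renorming of the Fremlin tensor product of $C(K)$ and $\FBL[\ell_1]$. Theorem~\ref{thm:main} states that
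\[
\F(K)\ast\F(L)\simeq\F(K\ast L),
\]
again with constant $2$. While $C(K)$ determines $K$ up to homeomorphism, $\F(K)$ retains much less. For compact ANRs we prove that
\[
\F(K)\simeq\F(L)\quad\Longleftrightarrow\quad K\text{ and }L\text{ are homotopy equivalent}
\]
(Theorem~\ref{thm:homotopy}). Moreover, $\F(K)$ is isomorphic to a free Banach lattice exactly when $K$ is an absolute retract (Theorem~\ref{thm:free}).

These results settle the problem left open in the introduction of \cite{MT1}: if $\FBL[\ell_1]$ is the free product of $X$ and $Y$, must $X$ or $Y$ be isomorphic to $\FBL[\ell_1]$? By \cite[Proposition~9.3]{MT1}, this is so when both factors are free Banach lattices. In general the answer is negative. Theorem~\ref{thm:roots} gives pairwise non-isomorphic Banach lattices $X_1,X_2,\ldots$, none isomorphic to any $\FBL[E]$, such that
\[
X_m\ast X_n\simeq\FBL[\ell_1]\qquad\text{for all }m,n.
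\]
If the decomposition is required to be isometric, the answer is positive (Proposition~\ref{prop:isometric}). Finally, the constructions in \cite[Section~9]{MT1} give a non-free factor of $\FBL[E]$ when $\dim E\geq6$, and two non-free factors in even dimensions at least $10$. We show that the sharp thresholds are $5$ and $8$.

Several ideas come from infinite-dimensional topology, where compacta other than the Hilbert cube are known to have the Hilbert cube as their square \cite{vM}. Lemma~\ref{lem:positive} adapts a device of Toru\'nczyk \cite{Tor}; a related topological statement, comparing the ball of $\ell_\infty$ with its positive part, appears in \cite{Av}. Lemma~\ref{lem:absorb} is a version of the variable product technique of Anderson and Schori \cite{AS}, based on Wong's coordinate switching \cite{Wong}.

Section~\ref{sec:prelim} collects the results that we use, and Section~\ref{sec:general} treats arbitrary families. In Section~\ref{sec:weighted} we introduce weighted $C(K)$-spaces and realize $\FBL[\ell_1]$ as one of them. Section~\ref{sec:join} contains the join formula and the classification. The applications to free factors are in Section~\ref{sec:factors}.

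\section{Preliminaries}\label{sec:prelim}

\subsection{Free products}
We write $\varphi_i:X_i\to\bigfree_{i\in I}X_i$ for the canonical isometric embeddings. A uniformly bounded family of lattice homomorphisms $T_i:X_i\to Y$ extends uniquely to a lattice homomorphism on the free product, of norm $\sup_i\|T_i\|$. We need the following facts.
\begin{enumerate}
\item[(F1)] Free products are commutative and associative. Each factor is the range of a contractive lattice projection that vanishes on the other factors. The sublattice $\lat(\bigcup_i\varphi_iX_i)$ is dense, and its norm is the largest lattice norm making all the $\varphi_i$ contractive \cite[Section~3]{MT1}.
\item[(F2)] $\FBL[(\bigoplus_iE_i)_{\ell_1}]=\bigfree_i\FBL[E_i]$ isometrically \cite[Proposition~5.5]{MT1}.
\item[(F3)] Under \eqref{eq:join}, $\varphi_1f=(1-s)f$ and $\varphi_2g=sg$, where $s$ is the join parameter \cite[Theorem~6.2]{MT1}.
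\item[(F4)] A uniformly bounded family of injective lattice homomorphisms $Y_i\to X_i$ induces an injective homomorphism $\bigfree_iY_i\to\bigfree_iX_i$ \cite{MT2}.
\end{enumerate}
Fact (F4) is used only for the injectivity assertion in Theorem~\ref{thm:general}.

Suppose that, for every Banach lattice $Y$, the lattice homomorphisms $A\to Y$ are in bijection with the lattice homomorphisms $B\to Y$. We call these bijections \emph{natural} if they commute with composition by lattice homomorphisms $Y\to Y'$. In that case the maps corresponding to $\mathrm{id}_A$ and $\mathrm{id}_B$ are mutually inverse, so $A$ and $B$ are lattice isomorphic. For instance, lattice homomorphisms $\FBL[\ell_1]\to Y$ correspond to norm bounded sequences in $Y$. Those defined on
\[
P=\bigfree_{n=1}^\infty\R
\]
correspond to norm bounded sequences in $Y_+$.

\subsection{Joins and the Hilbert cube}
Compact spaces are non-empty and Hausdorff. The points of $K\ast L$ are written $[k,l,s]$ with $0\leq s\leq1$, where $l$ is forgotten if $s=0$ and $k$ is forgotten if $s=1$. If $K$ and $L$ are connected finite polyhedra, then $K\ast L$ is a simply connected finite polyhedron and, over any field,
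\begin{equation}\label{eq:kunneth}
\widetilde H_{n+1}(K\ast L)=\bigoplus_{i+j=n}\widetilde H_i(K)\otimes\widetilde H_j(L);
\end{equation}
see \cite[Section~2]{Milnor}. A simply connected finite polyhedron whose reduced homology vanishes over every field is contractible.

Absolute retracts (ARs) and absolute neighborhood retracts (ANRs) are understood to be metrizable. Finite polyhedra are ANRs, and the ARs are the contractible ANRs. Let $Q=[0,1]^{\mathbb N}$. Edwards proved that $K\times Q$ is a $Q$-manifold for every compact ANR $K$. Chapman proved that homotopy equivalent $Q$-manifolds become homeomorphic after multiplication by $[0,1)$. Together these give the following statement; see \cite[Theorems~44.1 and~21.2]{Chap}.

\begin{theorem}\label{thm:chapman}
If $K$ and $L$ are homotopy equivalent compact ANRs, then $K\times Q\times[0,1)$ and $L\times Q\times[0,1)$ are homeomorphic.
\end{theorem}

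\subsection{Notation}
Scalars are real, and isomorphisms between Banach lattices are lattice isomorphisms. We denote them by $\simeq$, and homeomorphisms by $\cong$. An isomorphism $T$ has \emph{constant} $c$ if $\|T\|\|T^{-1}\|\leq c$. We use Kakutani's theorem to identify the ideal generated by a vector $u>0$ with a space $C(K)$, so that $u$ becomes $\one$. A homeomorphism \emph{over} $B$ is one that commutes with the given projections onto $B$.

\section{Free Products of Arbitrary Families}\label{sec:general}

Let $(X_i)_{i\in I}$ be a non-empty family of non-zero Banach lattices. Put $X=\bigfree_{i\in I}X_i$ and $Z=(\bigoplus_{i\in I}X_i)_{\ell_1}$, and let $S:Z\to X$ be the positive contraction $Sx=\sum_i\varphi_ix_i$.

Fix $0<u\in Z$ and let $Z_u$ be the ideal that it generates. For each $i$ in the countable support of $u$, identify the ideal of $X_i$ generated by $u_i$ with $C(K_i)$. The \emph{join} $J_u$ of the spaces $K_i$ is the set of formal sums
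\[
h=\sum_it_ik_i,\qquad k_i\in K_i,\quad t_i\geq0,\quad\sum_it_i=1,
\]
where $k_i$ is forgotten if $t_i=0$. Each $x\in Z_u$ defines a bounded function $\widehat x(h)=\sum_it_ix_i(k_i)$, and $\widehat u=\one$. We give $J_u$ the weakest topology making these functions continuous. The finite sums are dense in $J_u$. If $u$ has finite support, then $J_u$ is the usual compact join.

\begin{theorem}\label{thm:general}
For every $0<u\in Z$ there is an injective lattice homomorphism $R_u:C_b(J_u)\to X$ with $R_u\widehat x=Sx$ for all $x\in Z_u$. These maps satisfy
\[
\bigfree_{i\in I}X_i=\bigcup_{0<u\in Z}R_u\big(C_b(J_u)\big).
\]
The norm of any $z\in X$ is
\begin{equation}\label{eq:norm}
\|z\|=\inf\Big\{\sum_i\|x_i\|:\ x\in Z_+,\ |z|\leq\sum_i\varphi_ix_i\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $X_0=\lat(\bigcup_i\varphi_iX_i)$ and let $p(z)$ be the infimum in \eqref{eq:norm}. Clearly $p(z)\geq\|z\|$. On $X_0$, $p$ is a lattice norm making the $\varphi_i$ contractive, so it equals $\|\cdot\|$ there by (F1). Any $z\in X$ can be written as $\sum_nz_n$ with $z_n\in X_0$ and $\sum_n\|z_n\|<\|z\|+\varepsilon$. Adding almost optimal majorants of the $z_n$ proves \eqref{eq:norm}.

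To construct $R_u$, choose $\lambda_i\geq1$ on the support of $u$, with only finitely many below any given bound, such that $v=(\lambda_iu_i)_i\in Z$. Identify the ideal of $X$ generated by $Sv$ with $C(\Omega)$. By the choice of $(\lambda_i)$, the series $Sx=\sum_i\varphi_ix_i$ converges uniformly on $\Omega$ for each $x\in Z_u$. For $\omega\in\Omega$, the functional $f\mapsto(\varphi_if)(\omega)$ is a lattice homomorphism on $C(K_i)$, so it has the form $t_i\delta_{k_i}$. Here $\sum_it_i=(Su)(\omega)$. When this number is positive, put
\[
\sigma(\omega)=\sum_i\frac{t_i}{(Su)(\omega)}\,k_i\in J_u.
\]
Since $\widehat x\circ\sigma=Sx/Su$, the map $\sigma$ is continuous on $\{Su>0\}$. For $f\in C_b(J_u)$, let $R_uf$ be $(Su)\cdot(f\circ\sigma)$ on this set and $0$ elsewhere. This function is continuous because $f$ is bounded. Thus $R_u$ is a lattice homomorphism into $X$, and $R_u\widehat x=Sx$.

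Let $0\neq f\in C_b(J_u)$, and choose a finite sum $h=\sum_it_ik_i$ with $f(h)\neq0$. By the definition of the topology, there are $\varepsilon>0$ and $x^1,\ldots,x^m\in Z_u$ such that $|f|$ dominates a positive multiple of
\[
g=\Big(\varepsilon\widehat u-\sum_{j=1}^m\big|\widehat{x^j}-\widehat{x^j}(h)\,\widehat u\big|\Big)^+ .
\]
Let $Y_i$ be $C(K_i)$ with the norm $\|u_i\|\,\|\cdot\|_\infty$, or $0$ if $u_i=0$. The inclusions $Y_i\to X_i$ are contractive and $Z_u\subseteq(\bigoplus_iY_i)_{\ell_1}$. Hence the expression for $g$ defines an element $\widetilde g\in\bigfree_iY_i$, whose image in $X$ is $R_ug$. The finitely many non-zero functionals $t_i\delta_{k_i}$ induce a lattice homomorphism $\bigfree_iY_i\to\R$ that sends $\widetilde g$ to $\varepsilon$. So $\widetilde g\neq0$, and (F4) gives $R_ug\neq0$. Therefore $R_uf\neq0$.

Finally, let $z\in X$. Write $z=\sum_nz_n$ with $z_n\in X_0$ and $|z_n|\leq Sx^n$, where $x^n\in Z_+$ and $\sum_n2^n\|x^n\|<\infty$. Choose a non-zero $u\geq\sum_n2^nx^n$ such that $Z_u$ contains the countably many vectors used to write the $z_n$ as lattice-linear expressions. Then $z_n=R_uf_n$ for some $f_n\in C_b(J_u)$. Since $|z_n|\leq2^{-n}R_u\one$, we have $|f_n|\leq2^{-n}$. Hence $z=R_u(\sum_nf_n)$.
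\end{proof}

For two factors, the description as a union is the one in \cite{MT2}. We record one special case of the norm formula. The space $\FBL[\R]$ is $\ell_\infty^2$, with unit $|\delta_1|$. So (F2) and \eqref{eq:norm} give
\begin{equation}\label{eq:normfree}
\|f\|=\inf\Big\{\sum_\gamma a_\gamma:\ a\in\ell_1(\Gamma)_+,\ |f|\leq\sum_\gamma a_\gamma|\delta_{e_\gamma}|\Big\}
\qquad(f\in\FBL[\ell_1(\Gamma)]).
\end{equation}

\section{Weighted $C(K)$-Spaces}\label{sec:weighted}

To identify isomorphic types, it is convenient to place a norm of this kind on a single space of continuous functions.

\begin{definition}
Let $K$ be compact and let $(w_n)_{n\geq1}$ be a sequence in $C(K)_+$, whose terms we call \emph{weights}. For $f\in C(K)$ put
\[
p(f)=\inf\Big\{a_0+\sum_{n=1}^Na_n:\ N\in\mathbb N,\ a_0,\ldots,a_N\geq0,\ |f|\leq a_0\one+\sum_{n=1}^Na_nw_n\Big\}.
\]
This is a lattice seminorm. We denote by $W(K;(w_n))$ the completion of $C(K)/\ker p$.
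\end{definition}

It follows from the definition that lattice homomorphisms $W(K;(w_n))\to Y$ correspond to lattice homomorphisms $T:C(K)\to Y$ for which
\begin{equation}\label{eq:univ}
\max\big\{\|T\one\|,\ \sup_n\|Tw_n\|\big\}<\infty,
\end{equation}
and that this number is their norm. Two countable families of weights are \emph{equivalent} if each is bounded in the seminorm defined by the other. They then define isomorphic Banach lattices.

\begin{lemma}\label{lem:wjoin}
With constant $2$,
\[
W(K;(v_n))\ast W(L;(w_n))\simeq W\big(K\ast L;((1-s)v_n+sw_n)\big).
\]
\end{lemma}

\begin{proof}
By (F3) and \eqref{eq:univ}, lattice homomorphisms from the left-hand side into $Y$ correspond naturally to lattice homomorphisms $T:C(K\ast L)\to Y$ for which
\[
N_1=\sup\big\{\|Tf\|:\ f\in\{1-s,\ s,\ (1-s)v_n,\ sw_n:\ n\geq1\}\big\}
\]
is finite, and $N_1$ is their norm. Let $N_2$ be the number \eqref{eq:univ} for the right-hand side. By positivity, $N_1\leq N_2\leq2N_1$. The two sides therefore have the same homomorphisms, and the estimate applied to the two identity maps gives the constant.
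\end{proof}

\begin{definition}
Let $D=\prod_{n\geq1}[0,2^n]$, with coordinate functions $y_n$. For a compact space $K$, put
\[
\F(K)=W(K\times Q\times D;(y_n)).
\]
\end{definition}

The rest of this section identifies $\F(K)$ when $K$ is a point. We first show that the generators of $\FBL[\ell_1]$ can be replaced by positive ones.

\begin{lemma}\label{lem:positive}
$P\simeq\FBL[\ell_1]$.
\end{lemma}

\begin{proof}
We claim that $\R\ast\FBL[\ell_1]\simeq\FBL[\ell_1]$. Let $Y$ be a Banach lattice. We need a natural bijection between the pairs $(x,(v_n)_{n\geq0})$, where $x\in Y_+$ and $(v_n)$ is bounded in $Y$, and the bounded sequences $(w_n)_{n\geq0}$ in $Y$. We relate them by
\begin{equation}\label{eq:rec}
z_{-1}=0,\qquad z_n=x+2^{-n}v_n=z_{n-1}^++2^{-n}w_n\qquad(n\geq0).
\end{equation}

Given $(x,(v_n))$, these equations determine $(z_n)$ and then $(w_n)$. We have $w_0=x+v_0$. For $n\geq1$, positivity of $x$ gives $|z_{n-1}^+-x|\leq2^{1-n}|v_{n-1}|$, so $|w_n|\leq|v_n|+2|v_{n-1}|$. Thus $(w_n)$ is bounded.

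Given $(w_n)$, the recursion determines $(z_n)$, and $|z_n^+-z_{n-1}^+|\leq2^{-n}|w_n|$. Hence $(z_n^+)$ and $(z_n)$ converge to a common limit in $Y_+$. Any solution of \eqref{eq:rec} with $(v_n)$ bounded must have this limit as $x$, and $v_n=2^n(z_n-x)$. This sequence is indeed bounded, because
\[
|v_n|\leq|w_n|+2^n|z_{n-1}^+-x|\leq|w_n|+\sum_{k\geq n}2^{n-k}|w_k|.
\]
So \eqref{eq:rec} defines a bijection. It is natural, since lattice homomorphisms preserve the equations. This proves the claim.

Taking the free product of countably many copies of this isomorphism and using (F2), we obtain $P\ast\FBL[\ell_1]\simeq\FBL[\ell_1]$. On the other hand, \eqref{eq:join} shows that $\R\ast\R$ and $\R\ast\FBL[\R]$ are both isomorphic to $C[0,1]$. Countably many copies of that isomorphism give $P\simeq P\ast\FBL[\ell_1]$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $r_n>0$ with $\sum_n1/r_n<\infty$, and let $y_n$ be the coordinate functions on $\prod_n[0,r_n]$. Then $W(\prod_n[0,r_n];(y_n))\simeq P$.
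\end{lemma}

\begin{proof}
A lattice homomorphism $T:C(\prod_n[0,r_n])\to Y$ is determined by $e=T\one$ and $b_n=Ty_n$, by the lattice version of the Stone--Weierstrass theorem. These vectors satisfy $0\leq b_n\leq r_ne$. Conversely, every such family occurs. This is trivial if $e=0$. Otherwise, identify the ideal generated by $e$ with $C(\Omega)$ and let $T$ be composition with $(b_n):\Omega\to\prod_n[0,r_n]$.

Condition \eqref{eq:univ} says that $(b_n)$ is norm bounded. For any norm bounded positive sequence, $m=\bigvee_nb_n/r_n$ exists as the norm limit of the finite suprema, since $\sum_n\|b_n\|/r_n<\infty$. The inequalities $b_n\leq r_ne$ then say exactly that $e\geq m$. Thus
\[
T\longmapsto(e-m,b_1,b_2,\ldots)
\]
is a natural bijection onto the norm bounded sequences in $Y_+$.
\end{proof}

\begin{proposition}\label{prop:point}
$\F(\{\mathrm{pt}\})\simeq\FBL[\ell_1]$.
\end{proposition}

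\begin{proof}
For each $n$ define a homeomorphism $[0,2^n]\times[0,1]\to[0,2^n]^2$ as follows. For $1\leq c\leq2^n$, map $\{c\}\times[0,1]$ at constant speed onto the broken line from $(c,0)$ through $(c,c)$ to $(0,c)$. On $[0,1]^2$, use a self-homeomorphism of the square that agrees with this map on $\{1\}\times[0,1]$. One is obtained by extending first to the boundary and then radially.

The product of these maps identifies $D\times Q$ with $D\times D$. The new coordinates $y_n',y_n''$ satisfy $|\max\{y_n',y_n''\}-y_n|\leq1$. So the family $(y_n)$ is equivalent to the family of all coordinate functions of $D\times D$. Now apply Lemmas~\ref{lem:box} and~\ref{lem:positive}.
\end{proof}

\begin{remark}
We can now justify the description $\F(K)\simeq C(K)\widehat\otimes_{|\pi|}\FBL[\ell_1]$, although the proofs below do not use it. Put $A=\F(\{\mathrm{pt}\})$. The contractive lattice bimorphism $(f,g)\mapsto f\otimes g$ induces a contractive lattice homomorphism $C(K)\widehat\otimes_{|\pi|}A\to\F(K)$; see \cite{Fremlin}. Its inverse is obtained by applying \eqref{eq:univ} to the canonical map
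\[
C(K\times Q\times D)=C(K)\widehat\otimes_{|\pi|}C(Q\times D)\longrightarrow C(K)\widehat\otimes_{|\pi|}A.
\]
\end{remark}

\section{The Join Formula and Homotopy Type}\label{sec:join}

The factor $Q$ in the definition of $\F(K)$ carries no weights. It serves to absorb intervals of variable, possibly zero, length.

\begin{lemma}\label{lem:absorb}
Let $B$ be compact, let $\alpha_n\leq\beta_n$ be finitely or countably many pairs of functions in $C(B)$, and let
\[
G=\{(b,(\tau_n)):\ b\in B,\ \alpha_n(b)\leq\tau_n\leq\beta_n(b)\text{ for all }n\}.
\]
Then $G\times Q\cong B\times Q$ over $B$.
\end{lemma}

\begin{proof}
Since $Q\cong Q^{\mathbb N}$, we can assign a separate copy of $Q$ to each $\tau_n$. It is therefore enough to treat a single variable $\tau$. After a translation, it ranges over $[-\rho(b),\rho(b)]$ for some $\rho\in C(B)_+$.

In this proof we write $Q=[-1,1]^{\mathbb N}$. Let $(g_\lambda)_{0\leq\lambda\leq1}$ be an isotopy of $[-1,1]^2$ from the identity to the quarter turn $(a,a')\mapsto(a',-a)$. Define homeomorphisms $\theta_\mu:[-1,1]\times Q\to Q$ for $\mu\geq1$ as follows. For an integer $n$, let
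\[
\theta_n(t,q)=(q_1,\ldots,q_{n-1},(-1)^nt,q_n,q_{n+1},\ldots).
\]
Let $\theta_{n+\lambda}$ be $\theta_n$ followed by $g_\lambda$ in the coordinates $n$ and $n+1$. These definitions agree at $\lambda=1$, so $\theta_\mu(t,q)$ is jointly continuous. Also, $\theta_\mu(t,q)\to q$ uniformly as $\mu\to\infty$. Hence
\[
(b,\tau,q)\longmapsto
\begin{cases}
\big(b,\theta_{1+1/\rho(b)}(\tau/\rho(b),q)\big)&\text{if }\rho(b)>0,\\
(b,q)&\text{if }\rho(b)=0
\end{cases}
\]
is a continuous bijection between compact Hausdorff spaces.
\end{proof}

\begin{theorem}\label{thm:main}
For all compact Hausdorff spaces $K$ and $L$,
\[
\F(K)\ast\F(L)\simeq\F(K\ast L)
\]
with constant $2$.
\end{theorem}

\begin{proof}
The map
\[
[(k,q,y),(l,q',y'),s]\longmapsto\big([k,l,s],\ (1-s)q,\ sq',\ (1-s)y,\ sy'\big)
\]
is a homeomorphism from $(K\times Q\times D)\ast(L\times Q\times D)$ onto
\[
H=\{(\xi,a,a',z,z'):\ \xi\in K\ast L,\ a\in(1-s)Q,\ a'\in sQ,\ z\in(1-s)D,\ z'\in sD\},
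\]
where $s=s(\xi)$. By Lemma~\ref{lem:wjoin},
\[
\F(K)\ast\F(L)\simeq W(H;(z_n+z_n'))
\]
with constant $2$. It remains to find a homeomorphism $H\to(K\ast L)\times Q\times D$ whose last component is $z+z'$.

First consider $V=\{(s,a,a'):0\leq s\leq1,\ a\in(1-s)Q,\ a'\in sQ\}$. Over $[0,1/2]$, the variable $a/(1-s)$ ranges over $Q$, while $0\leq a_n'\leq s$. By Lemma~\ref{lem:absorb}, this part of $V$ is homeomorphic to $[0,1/2]\times Q$ over $[0,1/2]$. The same holds over $[1/2,1]$, with the roles of $a$ and $a'$ exchanged. Composing the second homeomorphism with a fixed homeomorphism of $Q$, we can make the two agree at $s=1/2$. Thus $V\cong[0,1]\times Q$ over $[0,1]$. Consequently $H\cong G\times Q$ over $G$, where
\[
G=\{(\xi,z,z'):\ \xi\in K\ast L,\ z\in(1-s)D,\ z'\in sD\}.
\]

Now use $(\xi,y,z)$ as coordinates on $G$, with $y=z+z'$. The pair $(\xi,y)$ ranges over $B=(K\ast L)\times D$, and the conditions on $z$ are
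\[
\max\{0,\ y_n-s2^n\}\leq z_n\leq\min\{y_n,\ (1-s)2^n\}\qquad(n\geq1).
\]
These intervals are non-empty and their endpoints are continuous on $B$. Lemma~\ref{lem:absorb} gives $G\times Q\cong B\times Q$ over $B$, as required.
\end{proof}

To recover information about $K$ from $\F(K)$, let $\Sigma(X)$ denote the set of non-zero lattice homomorphisms $X\to\R$, with the weak$^*$ topology. Its compact subsets are norm bounded. An isomorphism of Banach lattices induces a homeomorphism of these spaces that preserves bounded sets.

\begin{lemma}\label{lem:spectrum}
There are continuous maps $i_K:K\to\Sigma(\F(K))$ and $r_K:\Sigma(\F(K))\to K$ with $r_Ki_K=\mathrm{id}_K$, such that every continuous map $g$ from a compact space into $\Sigma(\F(K))$ is homotopic to $i_Kr_Kg$.
\end{lemma}

\begin{proof}
By \eqref{eq:univ}, $\Sigma(\F(K))$ consists of the functionals $c\,\delta_{(k,q,y)}$ with $c>0$ and $\sup_ny_n<\infty$. The norm of such a functional is $c\max\{1,\sup_ny_n\}$. The parameters $(c,k,q,y)$ depend continuously on the functional. Conversely, on norm bounded sets the functional depends continuously on the parameters, by density of the continuous functions.

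Put $i_K(k)=\delta_{(k,0,0)}$ and $r_K(c\,\delta_{(k,q,y)})=k$. On a compact subset of $\Sigma(\F(K))$, the quantities $c$, $1/c$ and $\sup_ny_n$ are bounded. So $c^\lambda\delta_{(k,\lambda q,\lambda y)}$, for $0\leq\lambda\leq1$, stays in a bounded set and defines a homotopy from $i_Kr_K$ to the inclusion of that subset.
\end{proof}

\begin{theorem}\label{thm:homotopy}
Let $K$ and $L$ be compact Hausdorff spaces. If $\F(K)\simeq\F(L)$, then $K$ and $L$ are homotopy equivalent. If $K$ and $L$ are ANRs, the converse also holds.
\end{theorem}

\begin{proof}
An isomorphism induces a homeomorphism $\Phi:\Sigma(\F(K))\to\Sigma(\F(L))$. By Lemma~\ref{lem:spectrum}, the composition $(r_K\Phi^{-1}i_L)(r_L\Phi i_K)$ is homotopic to $r_K\Phi^{-1}\Phi i_K=\mathrm{id}_K$. The same argument applies to the composition in the other order.

Conversely, let $K$ and $L$ be homotopy equivalent ANRs. Theorem~\ref{thm:chapman} provides a homeomorphism
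\[
h:K\times Q\times[0,1)\longrightarrow L\times Q\times[0,1).
\]
Write $\tau$ for the last coordinate on either side. The sets $\{\tau\leq c\}$ are compact for $c<1$. We can therefore choose $0<\tau_1<\tau_2<\cdots$, tending to $1$, such that both $h$ and $h^{-1}$ map $\{\tau\geq\tau_{n+1}\}$ into $\{\tau\geq\tau_n\}$.

Let $w_n\in C[0,1]$ vanish on $[0,\tau_n]$ and be affine on $[\tau_n,\tau_{n+1}]$ and on $[\tau_{n+1},1]$, with
\[
w_n(\tau_{n+1})=2^{n-2},\qquad w_n(1)=2^{n-1}.
\]
Regard $w_n$ as a function of $\tau$, and use both sequences of weights to define
\[
\mathcal G(K)=W\big(K\times Q\times[0,1]\times D;\ (y_n),(w_n)\big).
\]
Define $\mathcal G(L)$ in the same way. We show that $\F(K)\simeq\mathcal G(K)\simeq\mathcal G(L)\simeq\F(L)$.

For the first isomorphism, put $z_n=w_n+(1-2^{-n}w_n)y_n$. Then
\[
w_n+\tfrac12y_n\leq z_n\leq w_n+y_n,
\]
so $(z_n)$ is equivalent to the family defining $\mathcal G(K)$. The map $(\tau,y)\mapsto(\tau,z)$ is a homeomorphism from $[0,1]\times D$ onto
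\[
G=\{(\tau,z)\in[0,1]\times D:\ w_n(\tau)\leq z_n\text{ for all }n\}.
\]
The function $\rho_n(c)=\max\{\tau\in[0,1]:w_n(\tau)\leq c\}$ is continuous on $[0,2^n]$ and takes values in $[\tau_n,1]$. Since $\tau_n\to1$, the function $\rho(z)=\inf_n\rho_n(z_n)$ is a uniform limit of finite minima, and hence is continuous on $D$. Moreover, $G=\{(\tau,z):z\in D,\ 0\leq\tau\leq\rho(z)\}$. Lemma~\ref{lem:absorb} gives $G\times Q\cong D\times Q$ over $D$. Thus $\mathcal G(K)\simeq\F(K)$, and likewise $\mathcal G(L)\simeq\F(L)$.

For the middle isomorphism, observe that the continuous functions supported in compact subsets of $\{\tau<1\}$ are dense in $\mathcal G(K)$ and in $\mathcal G(L)$. Indeed, let $\chi:[0,1]\to[0,1]$ be continuous, equal to $1$ on $[0,\tau_{n+1}]$ and to $0$ near $1$. Then
\[
|f-\chi(\tau)f|\leq2^{2-n}\|f\|_\infty w_n .
\]
Composition with $h\times\mathrm{id}_D$ is a lattice isomorphism between these two lattices of compactly supported functions. To estimate its norm, note that $\one$ and the $y_n$ are unchanged by composition, and that $w_1,w_2\leq2$. If $n\geq3$ and $w_n(h(x))>0$, then $\tau(h(x))>\tau_n$. Hence $\tau(x)\geq\tau_{n-1}$ and $w_{n-2}(x)\geq2^{n-4}$. Therefore
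\[
w_n\circ h\leq8w_{n-2}\qquad(n\geq3).
\]
It follows that composition increases the seminorm by a factor of at most $8$. The same holds for $h^{-1}$, and passing to completions gives $\mathcal G(K)\simeq\mathcal G(L)$.
\end{proof}

\begin{theorem}\label{thm:free}
For a compact Hausdorff space $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is an AR.
\item $\F(K)\simeq\FBL[\ell_1]$.
\item $\F(K)\simeq\FBL[E]$ for some Banach space $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:homotopy} and Proposition~\ref{prop:point} show that (1) implies (2), and (2) trivially implies (3).

Assume (3). The universal property identifies $\Sigma(\FBL[E])$ with $E^*\setminus\{0\}$, preserving norms. On bounded sets its topology is the weak$^*$ topology of $E^*$, because $E$ generates a dense sublattice. Since $\Sigma(\F(K))$ contains the Hilbert cube $\{\delta_{(k,q,0)}:q\in Q\}$, the space $E$ is infinite-dimensional. The image of $\one$ in $\FBL[E]$ belongs to the closed sublattice generated by a separable closed subspace $E_0\subseteq E$. No element of $\Sigma(\F(K))$ vanishes at $\one$, so $E_0^\perp=\{0\}$ and $E$ is separable.

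Lemma~\ref{lem:spectrum} now gives maps $i:K\to E^*\setminus\{0\}$ and $r:E^*\setminus\{0\}\to K$ with $ri=\mathrm{id}_K$. Here $i$ is weak$^*$ continuous, with range in some ball $cB_{E^*}$, and $r$ is weak$^*$ continuous on bounded sets. The ball is convex and weak$^*$ metrizable, hence an AR by Dugundji's theorem. As a retract of its open subset $cB_{E^*}\setminus\{0\}$, the space $K$ is an ANR.

By compactness, there is a finite subset of $E$ on which no $i(k)$ vanishes identically. Choose $0\neq e^*\in E^*$ vanishing on this set. Then $(1-\lambda)i(k)+\lambda e^*\neq0$ for $0\leq\lambda\leq1$, and
\[
(k,\lambda)\longmapsto r\big((1-\lambda)i(k)+\lambda e^*\big)
\]
contracts $K$ to a point. So $K$ is an AR.
\end{proof}

\section{Decompositions of Free Banach Lattices}\label{sec:factors}

In this section a Banach lattice is called \emph{non-free} if it is not isomorphic to $\FBL[E]$ for any Banach space $E$. Theorems~\ref{thm:main} and~\ref{thm:free} give the following criterion.

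\begin{corollary}\label{cor:criterion}
Let $K_1,\ldots,K_n$ be compact Hausdorff spaces. If $K_1\ast\cdots\ast K_n$ is an AR, then $\F(K_1)\ast\cdots\ast\F(K_n)\simeq\FBL[\ell_1]$. Otherwise this free product is non-free.
\end{corollary}

A join of non-contractible polyhedra can be contractible. This yields the answer to the question of \cite{MT1}.

\begin{theorem}\label{thm:roots}
\leavevmode
\begin{enumerate}
\item There are pairwise non-isomorphic non-free Banach lattices $X_1,X_2,\ldots$ such that $X_m\ast X_n\simeq\FBL[\ell_1]$ for all $m$ and $n$, including $m=n$.
\item For every $n\geq2$ there is a decomposition $\FBL[\ell_1]\simeq Y_1\ast\cdots\ast Y_n$ in which the free product of every non-empty proper subfamily is non-free.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $M_0$ be the Poincar\'e homology sphere with an open ball removed. It is an acyclic finite polyhedron whose fundamental group has order $120$. The Cartesian power $M_0^n$ is acyclic, with fundamental group of order $120^n$. By Theorems~\ref{thm:homotopy} and~\ref{thm:free}, the lattices $X_n=\F(M_0^n)$ are pairwise non-isomorphic and non-free. The polyhedron $M_0^m\ast M_0^n$ is simply connected, and it is acyclic by \eqref{eq:kunneth}. Hence it is contractible, and Corollary~\ref{cor:criterion} applies.

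(2) Choose distinct primes $p_1,\ldots,p_n$ and put $m_i=\prod_{j\neq i}p_j$. Let $K_i$ be the polyhedron obtained by attaching a disc to a circle by the standard map of degree $m_i$, and let $Y_i=\F(K_i)$. The reduced homology of $K_i$ over a field is non-zero exactly when the characteristic is a prime dividing $m_i$. No prime divides all the $m_i$, so the simply connected polyhedron $K_1\ast\cdots\ast K_n$ is contractible by \eqref{eq:kunneth}. The join of a non-empty subfamily omitting $K_j$ has non-zero reduced homology in characteristic $p_j$. Apply Corollary~\ref{cor:criterion} again.
\end{proof}

\begin{remark}
Theorem~\ref{thm:roots} does not need the full strength of Theorem~\ref{thm:chapman}. West \cite{West} proved that $K\times Q\cong Q$ for every contractible finite polyhedron $K$. For such $K$, the definition then shows at once that $\F(K)$ is isometric to $\F(\{\mathrm{pt}\})$.
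\end{remark}

These decompositions cannot be made isometric, however the factors are renormed.

\begin{proposition}\label{prop:isometric}
Let $\Gamma$ be a set, and suppose that $\FBL[\ell_1(\Gamma)]=X\ast Y$ lattice isometrically. Then there is a subset $A\subseteq\Gamma$ such that $X$ and $Y$ are lattice isometric to $\FBL[\ell_1(A)]$ and $\FBL[\ell_1(\Gamma\setminus A)]$, respectively. In particular, if $\Gamma$ is infinite, one factor is lattice isometric to $\FBL[\ell_1(\Gamma)]$.
\end{proposition}

\begin{proof}
Regard $X$ and $Y$ as sublattices, and put $d_\gamma=|\delta_{e_\gamma}|$. Fix $\gamma\in\Gamma$ and $\eta>0$. By \eqref{eq:norm} and \eqref{eq:normfree}, there are $x\in X_+$, $y\in Y_+$ and $a,b\in\ell_1(\Gamma)_+$ with
\[
d_\gamma\leq x+y,\qquad x\leq\sum_\beta a_\beta d_\beta,\qquad y\leq\sum_\beta b_\beta d_\beta,\qquad\sum_\beta(a_\beta+b_\beta)<1+\eta.
\]
Evaluation at $e_\gamma^*$ gives $a_\gamma+b_\gamma\geq1$. So $r=\sum_{\beta\neq\gamma}(a_\beta+b_\beta)d_\beta$ has norm less than $\eta$. Now
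\[
(a_\gamma-\eta)d_\gamma-r\leq(1-b_\gamma)d_\gamma-r\leq d_\gamma-y\leq x\leq a_\gamma d_\gamma+r.
\]
Hence $\|x-a_\gamma d_\gamma\|\leq2\eta$, and similarly $\|y-b_\gamma d_\gamma\|\leq2\eta$. One of $a_\gamma$, $b_\gamma$ is at least $1/2$, so $d_\gamma$ is within $4\eta$ of the closed set $X\cup Y$. As $\eta$ was arbitrary, $d_\gamma\in X\cup Y$.

Let $A=\{\gamma:d_\gamma\in X\}$. Let $\pi_X$, $\pi_Y$ and $\pi_A$ be the canonical contractive lattice projections onto $X$, $Y$ and $\FBL[\ell_1(A)]$. Every $y\in Y$ satisfies $|y|\leq\sum_\gamma c_\gamma d_\gamma$ for some $c\in\ell_1(\Gamma)_+$. Applying $\pi_Y$ gives $|y|\leq\sum_{\gamma\notin A}c_\gamma d_\gamma$. Thus $\pi_A$ vanishes on $Y$, and so $\pi_A\pi_X=\pi_A$. Also, $\pi_X\delta_{e_\gamma}=0$ for $\gamma\notin A$, and so $\pi_X\pi_A=\pi_X$. Therefore $\pi_A$ and $\pi_X$ restrict to mutually inverse contractions between $X$ and $\FBL[\ell_1(A)]$. The argument for $Y$ is the same.
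\end{proof}

We finish with finite dimensions. Here \eqref{eq:join} reduces the problem to classical results on manifolds, as in \cite[Section~9]{MT1}.

\begin{proposition}\label{prop:finite}
Let $\dim E=n$ with $1\leq n<\infty$. Up to isomorphism, $\FBL[E]$ has a non-free free factor if and only if $n\geq5$. It is a free product of two non-free Banach lattices if and only if $n\geq8$.
\end{proposition}

\begin{proof}
Recall that $\FBL[E]\simeq C(S^{n-1})$, and that free Banach lattices over infinite-dimensional spaces have no strong unit \cite[Proposition~9.1]{OTTT}. So $C(K)$ is non-free unless $K$ is a sphere. The factors of $\FBL[E]$ are lattice quotients of it, and hence have strong units. By \eqref{eq:join}, decompositions into two non-zero factors thus correspond to homeomorphisms $K\ast L\cong S^{n-1}$. Write $cK$ for the open cone over $K$, so that $cK\times cL\cong c(K\ast L)$.

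We use two facts from \cite[Section~V.16]{Bredon}. Cartesian factors of a connected manifold are homology manifolds whose dimensions add up to its dimension. Second countable homology manifolds of dimension at most $2$ are manifolds. If $K\ast L\cong S^{n-1}$, then $cK\times cL\cong\R^n$. Hence $K$ and $L$ are homology manifolds of dimensions $k,l\geq0$ with $k+l+2=n$. The local homology at the cone points shows that they have the integral homology of $S^k$ and $S^l$. If $k\leq2$, then $K$ is a sphere, and likewise for $L$. So one non-free factor requires $n\geq5$, and two require $n\geq8$.

For $n=5$, take an arc $\alpha\subset S^3$ whose complement is not simply connected \cite{FA}. Then $K=S^3/\alpha$ is homotopy equivalent to $S^3$. It is not a sphere, because the complement of one of its points is not simply connected. The theorem of Andrews and Curtis \cite{AC}, that $(\R^3/\alpha)\times\R\cong\R^4$, shows that $K\times\R$ is a manifold. A $4$-manifold properly homotopy equivalent to $S^3\times\R$ is homeomorphic to it \cite[Corollary~1.3]{Freedman}. Compactifying the two ends gives $K\ast S^0\cong S^4$. The case $n>5$ follows from (F2).

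For $n\geq8$, let $K$ be the Poincar\'e sphere and let $L$ be the boundary of $M_0\times[0,1]^{n-7}$. Then $L$ is a homology sphere of dimension $n-5$. It retracts onto $M_0$, so it is not simply connected. The Double Suspension Theorem \cite{Cannon} says that the join of a homology sphere with $S^1$ is a sphere. Hence $cK\times\R^2$ and $cL\times\R^2$ are Euclidean spaces. The open sets $cK\times L$ and $K\times cL$, which cover $K\ast L$, are therefore manifolds. So $K\ast L$ is a closed simply connected manifold with the homology of $S^{n-1}$. By the topological Poincar\'e theorem in dimensions at least $5$ \cite{Newman}, it is homeomorphic to $S^{n-1}$.
\end{proof}

\begin{remark}
For countable $\Gamma$, it follows that $\FBL[\ell_1(\Gamma)]$ is isomorphic to a free product of two non-free Banach lattices exactly when $|\Gamma|\geq8$. For uncountable $\Gamma$ we have treated only isometric decompositions, and we leave the isomorphic question open.
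\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} R.~D. Anderson and R.~Schori, \emph{Factors of infinite-dimensional manifolds}, Trans. Amer. Math. Soc. \textbf{142} (1969), 315--330.

\bibitem{AC} J.~J. Andrews and M.~L. Curtis, \emph{$n$-space modulo an arc}, Ann. of Math. (2) \textbf{75} (1962), 1--7.

\bibitem{Av} A.~Avil\'es, \emph{Homeomorphism between close relatives of Hilbertian balls}, preprint, arXiv:2607.01924 (2026).

\bibitem{ART} A.~Avil\'es, J.~Rodr\'iguez and P.~Tradacete, \emph{The free Banach lattice generated by a Banach space}, J. Funct. Anal. \textbf{274} (2018), 2955--2977.

\bibitem{Bredon} G.~E. Bredon, \emph{Sheaf theory}, 2nd ed., Grad. Texts in Math., vol.~170, Springer, 1997.

\bibitem{Cannon} J.~W. Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. (2) \textbf{110} (1979), 83--112.

\bibitem{Chap} T.~A. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conf. Ser. in Math., vol.~28, Amer. Math. Soc., 1976.

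\bibitem{FA} R.~H. Fox and E.~Artin, \emph{Some wild cells and spheres in three-dimensional space}, Ann. of Math. (2) \textbf{49} (1948), 979--990.

\bibitem{Freedman} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{Fremlin} D.~H. Fremlin, \emph{Tensor products of Banach lattices}, Math. Ann. \textbf{211} (1974), 87--106.

\bibitem{MT1} G.~Mart\'inez-Fern\'andez and P.~Tradacete, \emph{Free products of Banach lattices}, preprint, arXiv:2605.28988 (2026).

\bibitem{MT2} G.~Mart\'inez-Fern\'andez and P.~Tradacete, \emph{Free products of vector and Banach lattices}, preprint, arXiv:2611.24528 (2026).

\bibitem{vM} J.~van Mill, \emph{A rigid space $X$ for which $X\times X$ is homogeneous; an application of infinite-dimensional topology}, Proc. Amer. Math. Soc. \textbf{83} (1981), 597--600.

\bibitem{Milnor} J.~Milnor, \emph{Construction of universal bundles, II}, Ann. of Math. (2) \textbf{63} (1956), 430--436.

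\bibitem{Newman} M.~H.~A. Newman, \emph{The engulfing theorem for topological manifolds}, Ann. of Math. (2) \textbf{84} (1966), 555--571.

\bibitem{OTTT} T.~Oikhberg, M.~A. Taylor, P.~Tradacete and V.~G. Troitsky, \emph{Free Banach lattices}, J. Eur. Math. Soc., published online (2024); arXiv:2210.00614.

\bibitem{dPW} B.~de Pagter and A.~W. Wickstead, \emph{Free and projective Banach lattices}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 105--143.

\bibitem{Tor} H.~Toru\'nczyk, \emph{Absolute retracts as factors of normed linear spaces}, Fund. Math. \textbf{86} (1974), 53--67.

\bibitem{West} J.~E. West, \emph{Infinite products which are Hilbert cubes}, Trans. Amer. Math. Soc. \textbf{150} (1970), 1--25.

\bibitem{Wong} R.~Y.~T. Wong, \emph{On homeomorphisms of certain infinite dimensional spaces}, Trans. Amer. Math. Soc. \textbf{128} (1967), 148--154.

\end{thebibliography}

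\end{document}
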